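\documentclass[aps,pra,preprint,onecolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\ess}{\sigma_{\mathrm e}}
\newcommand{\asc}[2]{\theta^\uparrow_{#2}(#1)}
\newcommand{\des}[2]{\theta^\downarrow_{#2}(#1)}
\newcommand{\desabs}[2]{|\theta|^\downarrow_{#2}(#1)}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Arguments Of Eigenvalues Of A Product Of Isometries Of A Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Lam [arXiv:1006.3978] gave elementary proofs of two bounds on the arguments of the spectrum of a product of two unitary operators. We show that no inner product is needed: both bounds hold for surjective isometries of every complex Banach space, with a spectral criterion for equality. We then prove a transfer theorem. If isometries satisfy $U_1\cdots U_m=I$, and a closed arc missing the essential spectrum is chosen for each of them, then their eigenvalues in these arcs are reproduced exactly, with multiplicities, by finite unitary matrices with product $I$. In particular, all Horn-type inequalities for the arguments of eigenvalues of a product hold in every Banach space.
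\end{abstract}

\maketitle

The spectra of two unitary matrices $U$ and $V$ restrict the spectrum of $UV$, and the restrictions are completely known~\cite{AW,Belkale}. It is natural to ask whether they come from the inner product or only from the preservation of a norm. In this paper we show that preservation of a norm is enough. We first fix the notation.

\begin{definition}
Throughout, $X$ is a non-zero complex Banach space, and an \emph{isometry} is a surjective linear isometry. We write $\sigma(U)$ for the spectrum, $\ess(U)$ for the Fredholm essential spectrum, and $\Arc[\alpha,\beta]=\{e^{it}:\alpha\le t\le\beta\}$. The spectrum of an isometry lies on the unit circle. Hence all its points are approximate eigenvalues, and those outside $\ess(U)$ are isolated eigenvalues of finite multiplicity. These have no non-trivial Jordan blocks, since the powers of $U$ are bounded.

Arguments are principal values. If $\dim X<\infty$, then $\des{U}{k}$ and $\desabs{U}{k}$ denote the arguments and the absolute arguments of the eigenvalues, each in descending order. If $\dim X=\infty$, then $\desabs{U}{1}\ge\desabs{U}{2}\ge\cdots$ are the absolute arguments of eigenvalues that exceed $\max\{|\arg\mu|:\mu\in\ess(U)\}$, counted with multiplicity. When there are only finitely many, the list is continued by repeating this maximum. For $-1\notin\sigma(U)$ we define $\des{U}{k}$ in the same way from $\arg\mu$, and we put $\asc{U}{1}=-\des{U^{-1}}{1}$.
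\end{definition}

For unitary matrices with $\des{U}{1}+\des{V}{1}\le\pi$ and $\asc{U}{1}+\asc{V}{1}>-\pi$, one has
\begin{equation}
\des{UV}{1}\le\des{U}{1}+\des{V}{1},\qquad
\asc{UV}{1}\ge\asc{U}{1}+\asc{V}{1}.
\label{E:old1}
\end{equation}
This goes back to Nudel'man and \v{S}varcman~\cite{NS}; see also Refs.~\cite{Thompson74,CPR}. For all unitary matrices, Chau~\cite{Chau} proved
\begin{equation}
\desabs{UV}{1}\le\desabs{U}{1}+\desabs{V}{1}.
\label{E:old2}
\end{equation}
Chau and Lam~\cite{CL} derived both bounds from the numerical range, gave conditions for equality, and extended the bounds to Hilbert space. Miglioli~\cite{Miglioli} later gave a metric proof for unitary operators. Our first theorem removes the Hilbert space.

\begin{theorem}
\label{T:arc}
Let $U,V$ be isometries of $X$ with $\sigma(U)\subset\Arc[\alpha_-,\alpha_+]$ and $\sigma(V)\subset\Arc[\beta_-,\beta_+]$. Then
\begin{equation}
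\sigma(UV)\subset\Arc[\alpha_-+\beta_-,\ \alpha_++\beta_+].
\label{E:arc}
\end{equation}
The same implication holds with $\ess$ in place of $\sigma$ throughout.

Suppose further that $\alpha_+-\alpha_-+\beta_+-\beta_-<2\pi$, and let $(\alpha,\beta)$ be $(\alpha_-,\beta_-)$ or $(\alpha_+,\beta_+)$. Then
\begin{equation}
e^{i(\alpha+\beta)}\in\sigma(UV)
\quad\Longleftrightarrow\quad
2\in\sigma\left(e^{-i\alpha}U+e^{-i\beta}V\right).
\label{E:equality}
\end{equation}
If $X$ is uniformly convex, this happens if and only if there are unit vectors $x_n$ with $Ux_n-e^{i\alpha}x_n\to0$ and $Vx_n-e^{i\beta}x_n\to0$.
\end{theorem}

Thus Eqs.~(\ref{E:old1}) and~(\ref{E:old2}) hold for all isometries. Equation~(\ref{E:equality}) decides equality in both, except when the right-hand side of Eq.~(\ref{E:old2}) is exactly $\pi$, a case we do not treat.

Much more is known for matrices. Agnihotri and Woodward~\cite{AW} and Belkale~\cite{Belkale} described all possible eigenvalues of unitary matrices with product $I$, using parabolic bundles and quantum Schubert calculus; see also Biswas~\cite{Biswas}. Our main result reduces the problem for isometries to theirs.

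\begin{theorem}
\label{T:model}
Let $U_1,\dots,U_m$ $(m\ge3)$ be isometries of $X$ with $U_1\cdots U_m=I$. For each $j$, let $K_j$ be a proper closed arc of the unit circle disjoint from $\ess(U_j)$. Then there are an integer $N\ge1$ and $N\times N$ unitary matrices with $W_1\cdots W_m=I$ such that, for every $j$, $W_j$ and $U_j$ have the same eigenvalues in $K_j$, with the same multiplicities.
\end{theorem}

Unitary matrices are themselves isometries, so the answer is exact. Given lists of eigenvalues in $K_1,\dots,K_m$ occur for such isometries if and only if they can be completed, by points outside these arcs, to lists obeying the conditions of Refs.~\cite{AW,Belkale}. There is no restriction on the lengths of the arcs. We make no claim about several gaps of one essential spectrum at a time.

To obtain explicit inequalities, call a triple $({\mathcal I},{\mathcal J},{\mathcal K})$ of finite sets of positive integers, all of the same size, a \emph{Horn triple} if
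\[
\sum_{k\in{\mathcal K}}\lambda^\downarrow_k(A+B)\le
\sum_{i\in{\mathcal I}}\lambda^\downarrow_i(A)+\sum_{j\in{\mathcal J}}\lambda^\downarrow_j(B)
\]
for the descending eigenvalues of all Hermitian matrices large enough for the indices to make sense. This includes the inequalities of Weyl, Ky Fan and Lidskii, and all those on Horn's list~\cite{Fulton}. Chau \emph{et al.}~\cite{CLPS} extended Eq.~(\ref{E:old2}) to such inequalities for unitary matrices by means of Thompson's exponential formula~\cite{Thompson86}. Antezana \emph{et al.}~\cite{ALV} obtained versions of that formula for compact Hilbert space operators and embeddable II$_1$ factors. Theorem~\ref{T:model} gives the inequalities without an inner product or compactness.

\begin{theorem}
\label{T:horn}
Let $U,V$ be isometries of $X$, and let $({\mathcal I},{\mathcal J},{\mathcal K})$ be a Horn triple whose indices do not exceed $\dim X$. Then
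\begin{equation}
\sum_{k\in{\mathcal K}}\desabs{UV}{k}\le
\sum_{i\in{\mathcal I}}\desabs{U}{i}+\sum_{j\in{\mathcal J}}\desabs{V}{j}.
\label{E:horn}
\end{equation}
If $-1\notin\sigma(U)\cup\sigma(V)$, $\des{U}{1}+\des{V}{1}<\pi$ and $\asc{U}{1}+\asc{V}{1}>-\pi$, then the same inequality holds with $\theta^\downarrow$ in place of $|\theta|^\downarrow$.
\end{theorem}

The argument of Ref.~\cite{CL} does not carry over, because the numerical range of an isometry can leave the convex hull of its spectrum. For example, give the plane $x_1+x_2+x_3=0$ in ${\mathbb C}^3$ the maximum norm, and put $Ux=-(x_2,x_3,x_1)$. Then $\sigma(U)=\{e^{\pm i\pi/3}\}$. The first coordinate is a norming functional for $x=(1,0,-1)$, yet it vanishes on $Ux$. In finite dimensions one can pass to an invariant inner product. In infinite dimensions this can fail even for bounded groups of Hilbert space operators~\cite{PS}.

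We therefore regard the isometries as the monodromy of vector-valued holomorphic functions on a punctured sphere. Theorem~\ref{T:arc} rests on Lemmas~\ref{L:vanish}--\ref{L:exist}, and Theorem~\ref{T:model} needs Lemmas~\ref{L:trivial} and~\ref{L:finite} as well. Lemmas~\ref{L:vanish} and~\ref{L:exist} adapt two classical tools of automorphic forms, the valence formula and Poincar\'e series (see Ref.~\cite{KM} for the finite-dimensional vector-valued theory). The shifting of exponents in Lemma~\ref{L:trivial} is familiar from the classical Riemann--Hilbert problem. The last step in the proof of Theorem~\ref{T:model} follows the interpolation argument of Bercovici, Li and Timotin for Hermitian matrices (Sec.~3 of Ref.~\cite{BLT}).

\begin{definition}
Write $e(z)=e^{2\pi iz}$. Let $S$ be the Riemann sphere, with coordinate $\zeta$, punctured at $m\ge3$ points $p_1,\dots,p_m$. Its fundamental group is generated by loops around the punctures, subject only to their product being $1$. So isometries with $U_1\cdots U_m=I$ define a representation $\rho$ of this group, and hence a \emph{flat bundle} on $S$, that is, a bundle with fibre $X$ and locally constant isometric transition functions.

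All sections are holomorphic. On the universal cover, a section is an $X$-valued function with $s(\gamma z)=\rho(\gamma)s(z)$ for all deck transformations $\gamma$. If $q=e(z)$ is a local coordinate centred at $p_j$, a section near $p_j$ is a function of $z$, for $\Imag z$ large, with $s(z+1)=U_js(z)$. The norm $\|s\|$ is single-valued. We say that $s$ has \emph{order at least $c$} at $p_j$ if $\|s\|=O(|q|^c)$ as $q\to0$.

Let $A$ be a bounded operator with $e(A)=U_j$, and put $q^A=e(zA)$. Then $h=q^{-A}s$ is a single-valued function of $q$. We call $s$ \emph{$A$-regular} at $p_j$ if $h$ extends holomorphically to $q=0$, and we call $h(0)$ its \emph{value} there.
\end{definition}

A change of local coordinate multiplies $h$ by $e(\chi(q)A)$ for some holomorphic scalar function $\chi$. Any other point of $S$ may be declared a puncture with monodromy $I$. The dual and the projective tensor powers of a flat bundle are again flat bundles.

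\begin{lemma}
\label{L:vanish}
If a non-zero section $s$ on $S$ has order at least $c_j$ at each $p_j$, then $\sum_jc_j\le0$. If all $c_j=0$, then $\|s\|$ is constant.
\end{lemma}

\begin{proof}
Move $p_m$ to $\infty$. The function $u=\log\|s\|-\sum_{j<m}c_j\log|\zeta-p_j|$ is subharmonic on $S$ and bounded above near the finite punctures. So it extends subharmonically to ${\mathbb C}$. Near $\infty$ we have $u\le-(\sum_jc_j)\log|\zeta|+O(1)$. If $\sum_jc_j>0$, the maximum principle gives $u\equiv-\infty$, which is impossible. If all $c_j=0$, then $u$ is bounded above on ${\mathbb C}$ and is therefore constant.
\end{proof}

\begin{lemma}
\label{L:local}
Let $A$ be a bounded operator such that $e(A)$ is an isometry and $\sigma(A)\subset[a,b]$. Then $\|q^A\|\le C|q|^a$ and $\|q^{-A}\|\le C|q|^{-b}$ for $0<|q|\le1$. If $e(A)=U_j$, then a section of order at least $c>b-1$ at $p_j$ is $A$-regular, and an $A$-regular section has order at least $a$.
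\end{lemma}

\begin{proof}
Since $e(A)$ is an isometry, $C=\sup_{t\in{\mathbb R}}\|e(tA)\|$ is finite. For $a'<a$, the operator $e^{-2\pi(A-a')}$ has spectral radius less than $1$. Hence $e(z(A-a'))$ is bounded for $\Imag z\ge0$, and by the Phragm\'en--Lindel\"of principle its norm there is at most $C$. Letting $a'\to a$ gives the first bound, and replacing $A$ by $-A$ gives the second.

If $s$ has order at least $c>b-1$, then $\|q^{-A}s\|=O(|q|^{c-b})=o(|q|^{-1})$, so the singularity is removable. The last assertion follows from the first bound.
\end{proof}

\begin{lemma}
\label{L:exist}
Let $c_1+\dots+c_m<2-m$. Fix an index $k$, a closed subspace $X'\subset X$, a bounded operator $A$ on $X'$ with $e(A)=U_k|_{X'}$, and a vector $x\in X'$. Then there is a section $s$ on $S$ that has order at least $c_j$ at $p_j$ for $j\ne k$ and satisfies
\begin{equation}
s=q^Ah(q)+O(|q|^{c_k})\quad\text{near }p_k,
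\label{E:principal}
\end{equation}
where $h$ is $X'$-valued and holomorphic at $0$, with $h(0)=x$.
\end{lemma}

\begin{proof}
We may take $k=m$ and $p_m=\infty$. Let $\zeta(z)$ be the universal covering of $S$ by the upper half-plane, with deck group $\Gamma$, and put $y=\Imag z$. Normalize it so that $z\mapsto z+1$ generates the stabilizer $\Gamma_\infty$ of a cusp over $p_m$ and has monodromy $U_m$. Then $q=e(z)$ is a local coordinate at $p_m$. Since $x$ is arbitrary, it suffices to prove the lemma for this coordinate. Choose $y_0$ so large that $D=\{y>y_0\}$ is disjoint from $\gamma D$ for $\gamma\notin\Gamma_\infty$, and that $\zeta(D)$ stays away from the other punctures.

Put $t=-(\sum_jc_j)/(m-2)$, so that $t>1$. We claim that
\begin{equation}
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma,\ \gamma z\notin D}(\Imag\gamma z)^t\le C
\label{E:count}
\end{equation}
with $C$ independent of $z$. The horodiscs $\gamma^{-1}D$ in this sum are pairwise disjoint, and their hyperbolic distances from $z$ are $\log(y_0/\Imag\gamma z)$. Each one within distance $R$ contains a hyperbolic disc of radius $1$ lying inside the disc of radius $R+2$ about $z$. The latter has area $O(e^R)$, so there are $O(e^R)$ such horodiscs. Hence the sum is $O(\sum_{n\ge0}e^{n}e^{-tn})$, which proves Eq.~(\ref{E:count}).

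Next, fix holomorphic branches on the half-plane and put
\[
\Phi(z)=\zeta'(z)^{-t}\prod_{j<m}\left(\zeta(z)-p_j\right)^{c_j+t},
\qquad \Omega=y^{-t}|\Phi| .
\]
The functions $q\zeta'(z)$ and $q(\zeta(z)-p_j)$ are holomorphic and zero-free in the disc $|q|<1$. Also $t-\sum_{j<m}(c_j+t)=c_m$. Thus $\Phi=q^{c_m}g(q)$ with $g$ holomorphic and zero-free in that disc. We rescale $\Phi$ so that $g(0)=1$.

The quantity $y|\zeta'(z)|$ is the reciprocal of the density of the hyperbolic metric of $S$. It is $\Gamma$-invariant, and near a finite puncture it is comparable to $|\zeta-p_j|\log(1/|\zeta-p_j|)$. Therefore $\Omega$ is a function on $S$, with $\Omega=O(|\zeta-p_j|^{c_j})$ near $p_j$ for $j<m$ and $\Omega=O(|q|^{c_m})$ near $p_m$.

Now let $\psi(z)=g(q)q^Ax=\Phi(z)\,e(z(A-c_m))x$. Then $\psi(z+1)=U_m\psi(z)$. Since $e(z(A-c_m))$ is bounded for $0<y\le y_0$, we have $\|\psi\|\le C'y^t\Omega$ outside $D$. Define
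\[
s(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\rho(\gamma)^{-1}\psi(\gamma z).
\]
For each $z$, at most one term has $\gamma z\in D$. Every $\rho(\gamma)$ is an isometry, so by Eq.~(\ref{E:count}) the norms of the other terms add up to at most $CC'\Omega(z)$. The convergence is locally uniform, because on a compact set $\Imag\gamma z$ varies by a factor bounded independently of $\gamma$. Reindexing the sum shows that $s$ is a section. Near $p_j$ with $j<m$ there is no exceptional term, and on $D$ the exceptional term is $\psi(z)$. The lemma follows with $h=gx$.
\end{proof}

For the next two lemmas, suppose that we are given real numbers with
\begin{equation}
0\le b_j-a_j<1,\qquad \sum_ja_j>-1,\qquad \sum_jb_j<1,
\label{E:narrow}
\end{equation}
and that the part of $\sigma(U_j)$ outside $e([a_j,b_j])$ is finite and disjoint from $\ess(U_j)$. We call these eigenvalues \emph{outliers}. Each is $e(\phi)$ for a unique \emph{exponent} $\phi\in(b_j,a_j+1)$. Let $P_j$ be the Riesz projection for the outliers, with kernel $X_j$ and finite-dimensional range $Z_j$. Fix a basis of $Z_j$ consisting of eigenvectors. We place all punctures in ${\mathbb C}$, so that $\infty\in S$, and use the coordinates $q=\zeta-p_j$.

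\begin{lemma}
\label{L:trivial}
There are operators $A_j$ with $e(A_j)=U_j$ and the following properties.
\begin{enumerate}
\item $A_j$ leaves $X_j$ invariant and has spectrum in $[a_j,b_j]$ there. Each basis vector of $Z_j$, with exponent $\phi$, is an eigenvector of $A_j$ with eigenvalue $\phi$ or $\phi-1$.
\item Let $\cL$ be the space of sections on $S$ that are $A_j$-regular at every $p_j$. At every point of the sphere, including the punctures, taking the value is a bijection from $\cL$ onto the fibre $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the holomorphic functional calculus, there is $B_j^+$ commuting with $P_j$ such that $e(B_j^+)=U_j$ and $\sigma(B_j^+)\subset[a_j,a_j+1)$. Put $B_j^-=B_j^+-P_j$. Then $e(B_j^-)=U_j$ and $\sigma(B_j^-)\subset(b_j-1,b_j]$.

Let $\cM$ be the space of sections that are $B_j^-$-regular at every $p_j$ and vanish at $\infty$. Writing $h_j=q^{-B_j^-}s$, define
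\[
T\colon\cM\to\bigoplus_jZ_j,\qquad Ts=\left(P_jh_j(0)\right)_j .
\]
If $Ts=0$, then $q^{-B_j^+}s=(I-P_j)h_j+q^{-1}P_jh_j$ is holomorphic at $0$. So $s$ has order at least $a_j$ at $p_j$ by Lemma~\ref{L:local}, and order at least $1$ at $\infty$. Since $1+\sum_ja_j>0$, Lemma~\ref{L:vanish} gives $s=0$. Thus $T$ is injective.

Choose some of our basis vectors so that they span a complement $\bigoplus_jZ_j'$ of $T\cM$. Let $P_j'$ be the projection onto $Z_j'$ that kills $X_j$ and the other basis vectors of $Z_j$. Put $A_j=B_j^+-P_j'$. This has the first property.

We have $q^{-A_j}s=q^{-(P_j-P_j')}h_j$. So a section near $p_j$ is $A_j$-regular if and only if it is $B_j^-$-regular and $P_jh_j(0)\in Z_j'$. The choice of the complement now gives two facts.

\noindent(i) An element of $\cL$ that vanishes at $\infty$ is zero.

\noindent(ii) Given a $B_j^-$-regular germ $s_j$ at each $p_j$, there is $s'\in\cM$ such that every $s_j-s'$ is $A_j$-regular.

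If $s\in\cL$ has value $0$ at a finite point $p$, then $s/(\zeta-p)$ lies in $\cL$ and vanishes at $\infty$. So (i) shows that taking the value at any point is injective.

To prove surjectivity, prescribe a value $x$ at a point $p$. If $p$ is not one of the $p_j$, regard it for the moment as an extra puncture with monodromy $I$, $A=0$ and $b=0$. Let $m'$ be the resulting number of punctures. Apply Lemma~\ref{L:exist} at $p$ with $X'=X$, taking $c=b+\epsilon$ at $p$ and $c=b-1+\epsilon$ at each other puncture, where $b$ is the number attached to the puncture in question. The sum of these numbers is $\sum_jb_j+1-m'+m'\epsilon$, which is less than $2-m'$ for small $\epsilon>0$. By Lemma~\ref{L:local}, the resulting section $s_0$ is $B_j^-$-regular at each $p_j\ne p$.

Suppose first that $p\in S$. By Eq.~(\ref{E:principal}), $s_0$ is holomorphic at $p$ with value $x$. If $p=\infty$, apply (ii) to the germs of $s_0$ and put $s=s_0-s'$. Otherwise apply (ii) to the germs of $s_0/(\zeta-p)$ and put $s=s_0-(\zeta-p)s'$. In both cases $s\in\cL$ and $s(p)=x$.

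Finally, suppose that $p=p_k$. Near $p_k$,
\[
q^{-1}s_0-q^{A_k-I}x=q^{A_k}\,\frac{h(q)-x}{q}+O(|q|^{b_k-1+\epsilon}).
\]
Both terms on the right are $B_k^-$-regular, the second by Lemma~\ref{L:local}. Apply (ii) to this germ at $p_k$ and to the germs of $s_0/(\zeta-p_k)$ at the other punctures. Then $s=s_0-(\zeta-p_k)s'$ lies in $\cL$ and equals $q^{A_k}(x+O(q))$ near $p_k$.
\end{proof}

The next step is to pass to finite rank, for which we need parabolic bundles.

\begin{definition}
A \emph{parabolic bundle} is a holomorphic vector bundle $E$ of finite rank on the sphere with a weighted filtration of each fibre $E_{p_j}$. The filtration is given by a basis whose vectors carry real \emph{weights}, any two differing by less than $1$. Its term $E_{p_j}^{\ge\mu}$ is spanned by the basis vectors of weight at least $\mu$. Subbundles and quotients carry the induced filtrations, and their weights are the jumps of these filtrations, counted with multiplicity. The \emph{parabolic degree} is the ordinary degree plus the sum of all weights at all $p_j$.
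\end{definition}

The weights of a subbundle $F$ and of $E/F$ together are those of $E$, so the parabolic degree is additive. We shall use the Mehta--Seshadri theorem~\cite{MS}, in the form valid for genus zero and real weights~\cite{Simpson,Biquard}: \emph{if $F$ has parabolic degree zero and all its non-zero proper subbundles have negative parabolic degree, then there are unitary matrices $W_1,\dots,W_m$ of size $\operatorname{rank}F$, with product $I$, such that the eigenvalues of $W_j$ are the numbers $e(w)$, where $w$ runs through the weights of $F$ at $p_j$.} (Weights are usually taken in $[0,1)$. One reaches this normalization by multiplying each local frame vector of weight $w$ by $q^{-\lfloor w\rfloor}$ and replacing $w$ by its fractional part, which changes no parabolic degree.)

\begin{lemma}
\label{L:finite}
There is a parabolic bundle $E\ne0$, with fixed flags and with weights depending on $\tau\in[0,1]$, that has the following properties. Its weights at $p_j$ are the exponents of the outliers of $U_j$, with their multiplicities, together with copies of $(1-\tau)a_j+\tau b_j$. If $\deg_\tau$ denotes the parabolic degree, then
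\begin{equation}
\deg_0F\le0\le\deg_1(E/F)\quad\text{for every subbundle }F\subset E.
\label{E:twosided}
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Norm $\cL$ by the largest of the suprema of $\|q^{-A_j}s\|$ over the discs $|\zeta-p_j|\le2\delta$ and of $\|s\|$ outside the discs $|\zeta-p_j|<\delta$. This makes $\cL$ a Banach space. The evaluation maps $Y(\zeta)s=s(\zeta)$ are bounded and depend holomorphically on $\zeta\in S$. Near $p_j$ we have $Y=q^{A_j}H_j(q)$, with $H_j\colon\cL\to X$ holomorphic at $q=0$. By Lemma~\ref{L:trivial} and the open mapping theorem, $Y(\zeta)$ and $H_j(q)$ have bounded inverses, which are therefore holomorphic too.

Fix $j$. Let $x_1,\dots,x_r$ be the basis of $Z_j$, with exponents $\phi_i$, and write $A_jx_i=(\phi_i-n_i)x_i$ with $n_i\in\{0,1\}$. Let $x_i^*$ be the coordinate functionals, extended by zero on $X_j$. Put
\[
u_i(q)=H_j(q)^{-1}x_i\in\cL,\qquad u_i^*(q)=x_i^*H_j(q)\in\cL^* .
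\]
There is a non-zero bounded projection $\Pi$ of finite rank on $\cL$ such that, for all $i$ and at all punctures,
\[
\Pi u_i=u_i+O(q^2),\qquad u_i^*\Pi=u_i^*+O(q^2).
\]
Indeed, the first two Taylor coefficients of all the $u_i$ span a finite-dimensional space. Take for $\ker\Pi$ a proper closed subspace of finite codimension that meets this space trivially and is annihilated by the first two Taylor coefficients of all the $u_i^*$. Take for the range $\cL_0$ a complement containing that finite-dimensional space. Let $N=\dim\cL_0$.

Put $v_i=\Pi u_i$ for $i\le r$, so that $u_i^*(v_k)=\delta_{ik}+O(q^2)$. Near $q=0$, choose a holomorphic frame $v_{r+1},\dots,v_N$ of the common kernel of the $u_i^*$ in $\cL_0$. Then $v_1,\dots,v_N$ is a frame of $\cL_0$. Let $v_1^*,\dots,v_N^*$ be the dual frame. We regard functionals on $\cL_0$ as functionals on $\cL$ by composing them with $\Pi$.

For $i\le r$ we have $u_i^*\Pi=\sum_{k\le r}u_i^*(v_k)v_k^*=v_i^*+O(q^2)$. Hence
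\[
H_jv_i=x_i+O(q^2),\qquad v_i^*H_j^{-1}=x_i^*+O(q^2).
\]
The spectrum of $A_j$ lies in $(b_j-1,a_j+1)$, an interval of length at most $2$. So Lemma~\ref{L:local} gives $\|Yv_i\|=O(|q|^{\phi_i-n_i})$ and $\|v_i^*Y^{-1}\|=O(|q|^{n_i-\phi_i})$.

For $i>r$, the vector $H_jv_i$ lies in $X_j$. The functional $v_i^*H_j^{-1}$ vanishes on $Z_j$, because $v_i^*(u_k)=v_i^*(v_k)=0$ for $k\le r$. So Lemma~\ref{L:local}, applied on $X_j$, gives $\|Yv_i\|=O(|q|^{a_j})$ and $\|v_i^*Y^{-1}\|=O(|q|^{-b_j})$.

Let $E$ be the extension of the trivial bundle $S\times\cL_0$ to the sphere whose frame at $p_j$ is $f_i=q^{n_i}v_i$, where $n_i=0$ for $i>r$. Give $f_i$ the weight $w_i(\tau)=\phi_i$ for $i\le r$, and $w_i(\tau)=(1-\tau)a_j+\tau b_j$ for $i>r$. All weights lie in $[a_j,a_j+1)$, and the flag does not depend on $\tau$ because $\phi_i>b_j$. With $f_i^*$ denoting the dual frame, our estimates read
\begin{equation}
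\|Yf_i\|=O(|q|^{w_i(0)}),\qquad \|f_i^*Y^{-1}\|=O(|q|^{-w_i(1)}).
\label{E:frames}
\end{equation}

Let $F$ be a subbundle of rank $n\ge1$, with weights $\mu_1,\dots,\mu_n$ at $p_j$ for $\tau=0$. Choose a local frame $g_1,\dots,g_n$ of $F$ with $g_k(p_j)\in E_{p_j}^{\ge\mu_k}$. When $g_k$ is expanded in the frame $(f_i)$, the coefficient of $f_i$ vanishes at $p_j$ if $w_i(0)<\mu_k$. Since always $w_i(0)+1>\mu_k$, Eq.~(\ref{E:frames}) gives $\|Yg_k\|=O(|q|^{\mu_k})$.

The line bundle $\bigwedge^nF$ has a meromorphic section $\omega$ with divisor $(\deg F)\,p_1$. View $\omega$ as an antisymmetric tensor. Since $Y$ is injective, $Y^{\otimes n}\omega$ is a non-zero section of the $n$th projective tensor power of our flat bundle. Its order at $p_j$ is at least $\mu_1+\dots+\mu_n$, with an additional $\deg F$ at $p_1$. Lemma~\ref{L:vanish} gives $\deg_0F\le0$.

The same argument applies to $E^*$ with the weights $-w_i(1)$. It uses the injective map $\xi\mapsto\xi Y^{-1}$ into the dual flat bundle and the second estimate in Eq.~(\ref{E:frames}). The annihilator of $F$ is a subbundle of $E^*$ whose degree and weights are the negatives of those of $E/F$ at $\tau=1$. Hence $-\deg_1(E/F)\le0$.
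\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{T:arc}]
Write the two intervals as $2\pi[a_1,b_1]$ and $2\pi[a_2,b_2]$. We may assume that $b_1-a_1+b_2-a_2<1$, since otherwise Eq.~(\ref{E:arc}) is vacuous. Operators on $X$ act on $\hat X=\ell^\infty(X)/c_0(X)$ through a unital isometric homomorphism. This does not enlarge spectra, and it turns approximate eigenvalues into eigenvalues. Consider the flat bundle with fibre $\hat X$ and monodromies $U$, $V$ and $(UV)^{-1}$.

Write a given point of $\sigma(UV)$ as $e(\phi)$ with $b_1+b_2-1<\phi\le b_1+b_2$, and let $x\in\hat X$ be an eigenvector for it. For small $\epsilon>0$, the numbers
\[
c_1=b_1-1+\epsilon,\qquad c_2=b_2-1+\epsilon,\qquad c_3=-\phi+\epsilon
\]
have sum less than $-1$. Apply Lemma~\ref{L:exist} at $p_3$ with $X'={\mathbb C}x$ and $A=-\phi$. We get a section with $s=q^{-\phi}(x+o(1))$ near $p_3$. It is non-zero and has order at least $-\phi$ there.

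By the functional calculus, $U=e(A_1)$ and $V=e(A_2)$ with $\sigma(A_j)\subset[a_j,b_j]$. So Lemma~\ref{L:local} raises the orders of $s$ at $p_1$ and $p_2$ to at least $a_1$ and $a_2$. Lemma~\ref{L:vanish} now gives $\phi\ge a_1+a_2$, which proves Eq.~(\ref{E:arc}).

Left multiplication by $U$ is an isometry of the Calkin algebra of $X$, and its spectrum is $\ess(U)$. This gives the statement for essential spectra.

For Eq.~(\ref{E:equality}), multiply $U$ and $V$ by scalars so that $\alpha=\beta=0$. Passing to the complex conjugate of $X$ if necessary, we may assume that these are the left endpoints, so that $a_1=a_2=0$. Since $\|U+V\|\le2$, we have $2\in\sigma(U+V)$ if and only if $I+U+V$ has spectral radius $3$. This is equivalent to
\begin{equation}
\|(I+U+V)^n\|=3^n\quad\text{for all }n.
\label{E:powers}
\end{equation}

Suppose that $1\in\sigma(UV)$. The section constructed above for $\phi=0$ has order at least $0$ at all punctures. By Lemma~\ref{L:vanish} we may scale it so that $\|s\|\equiv1$. Fix $z_0$ in the universal cover and a functional $\ell$ of norm $1$ with $\ell(s(z_0))=1$. The maximum modulus principle gives $\ell\circ s\equiv1$. So $\ell(\rho(\gamma)s(z_0))=1$ for every $\gamma$, and Eq.~(\ref{E:powers}) follows.

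Conversely, assume Eq.~(\ref{E:powers}). The operator $(I+U+V)^{2n}$ is a sum of $3^{2n}$ isometries, so the sum of any $k$ of them has norm $k$. In particular, $\|I+UV+\dots+(UV)^n\|=n+1$. These sums would be bounded if $I-UV$ were invertible. Hence $1\in\sigma(UV)$.

Finally, if $2\in\sigma(U+V)$, then $2$ is a boundary point of that spectrum. So there are unit vectors with $Ux_n+Vx_n-2x_n\to0$. Uniform convexity forces $Ux_n-Vx_n\to0$, and hence $Ux_n-x_n\to0$ and $Vx_n-x_n\to0$. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:model}]
If $\dim X<\infty$, averaging an inner product over the compact isometry group makes all $U_j$ unitary. So let $\dim X=\infty$.

Choose intervals $[a_j,b_j]$ of length less than $1$ such that $e([a_j,b_j])$ misses $K_j$ and contains $\ess(U_j)$ in its relative interior. Then $U_j$ has finitely many outliers, that is, spectral points outside this arc. It suffices to find unitary matrices with product $I$ such that $W_j$ has these outliers with their multiplicities and has all its other eigenvalues in $e([a_j,b_j])$.

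We have $\ess(U_1\cdots U_m)=\{1\}$. By repeated use of Theorem~\ref{T:arc}, the interval $[\sum_ja_j,\sum_jb_j]$ contains an integer. After shifting $[a_1,b_1]$ by an integer, two cases remain.

\noindent Case (i): the interval contains both $0$ and $1$.

\noindent Case (ii): the only integer in the interval is $0$.

In case (i), let $e(\phi)$ be an outlier of $U_k$, with $b_k<\phi<a_k+1$. Then
\[
\sum_{j\ne k}a_j\le-a_k<1-\phi<1-b_k\le\sum_{j\ne k}b_j .
\]
So there are $t_j\in[a_j,b_j]$ with $e(\phi)\prod_{j\ne k}e(t_j)=1$. This is a solution of size one with exactly one outlier. There is also a solution of size one with no outlier, because the interval contains $0$. Take the direct sum of the latter and of one solution for each outlier, counted with multiplicity.

In case (ii), Eq.~(\ref{E:narrow}) holds, and Lemma~\ref{L:finite} provides a parabolic bundle $E$. Suppose that $G$ is a non-zero quotient of $E$ and that, for some $\tau_0\in[0,1]$, every subbundle $F$ of $G$ has $\deg_{\tau_0}F\le0$. This is true for $G=E$ and $\tau_0=0$. Put
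\[
d(\tau)=\max\{\deg_\tau F: F\text{ is a non-zero subbundle of }G\}.
\]
The ordinary degrees of subbundles are bounded above, and only finitely many patterns of weights occur. So $d$ is the maximum of finitely many affine functions. By Eq.~(\ref{E:twosided}), $d(\tau_0)\le0\le\deg_1G\le d(1)$. Hence $d(\tau_1)=0$ for some $\tau_1\in[\tau_0,1]$.

Let $F\subset G$ be a non-zero subbundle of least rank with $\deg_{\tau_1}F=0$. With its weights at $\tau_1$, it satisfies the hypothesis of the Mehta--Seshadri theorem. Moreover, every subbundle $F'/F$ of $G/F$ has $\deg_{\tau_1}(F'/F)=\deg_{\tau_1}F'\le0$. So, unless $F=G$, we can repeat the step with $G/F$ and $\tau_1$.

The process ends with a filtration of $E$ in which every successive quotient, taken at its own value of $\tau$, yields unitary matrices with product $I$. Taken together, the weights of these quotients at $p_j$ are the exponents of the outliers of $U_j$, with their multiplicities, and some numbers in $[a_j,b_j]$. The direct sums of these matrices are the required $W_j$.
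\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:horn}]
We first recall the matrix case, following Ref.~\cite{CLPS}. Write two unitary matrices as $e^{iA}$ and $e^{iB}$, where $A$ and $B$ are Hermitian with spectra in $(-\pi,\pi]$. Thompson's formula~\cite{Thompson86}, which rests on the now established Horn conjecture~\cite{Fulton}, states that $e^{iA}e^{iB}=e^{iC}$ with $C=A'+B'$, where $A'$ and $B'$ are unitarily similar to $A$ and $B$. Under the additional hypotheses of the theorem, $\sigma(C)\subset(-\pi,\pi)$, and the signed inequality follows. In general, $\desabs{e^{iC}}{k}\le\lambda_k^\downarrow(C\oplus-C)$, and Eq.~(\ref{E:horn}) follows by applying the Horn triple to $A'\oplus-A'$ and $B'\oplus-B'$. This also settles the case $\dim X<\infty$.

Let $\dim X=\infty$, and let $n$ be the largest index in the triple. Let $\alpha$ and $\beta$ be the largest absolute arguments on $\ess(U)$ and $\ess(V)$. If $\alpha+\beta\ge\pi$, the right-hand side of Eq.~(\ref{E:horn}) is at least $\pi|{\mathcal K}|$, and we are done. Otherwise, take a small $\epsilon>0$ and apply Theorem~\ref{T:model} to $U$, $V$ and $(UV)^{-1}$ with the arcs
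\[
\{|\arg\mu|\ge\alpha+\epsilon\},\qquad
\{|\arg\mu|\ge\beta+\epsilon\},\qquad
\{|\arg\mu|\ge\alpha+\beta+2\epsilon\}.
\]
The third arc misses the essential spectrum by Theorem~\ref{T:arc}. Enlarge the resulting $W_1$ and $W_2$ by the $n\times n$ scalar blocks $e^{i(\alpha+\epsilon)}$ and $e^{i(\beta+\epsilon)}$. For $k\le n$ we then have
\begin{align*}
\desabs{W_1}{k}&=\max\{\desabs{U}{k},\alpha+\epsilon\}\le\desabs{U}{k}+\epsilon,\\
\desabs{W_2}{k}&=\max\{\desabs{V}{k},\beta+\epsilon\}\le\desabs{V}{k}+\epsilon,\\
\desabs{W_1W_2}{k}&=\max\{\desabs{UV}{k},\alpha+\beta+2\epsilon\}\ge\desabs{UV}{k}.
\end{align*}
Apply the matrix inequality and let $\epsilon\to0$.

For the signed inequality, let $\alpha$ and $\beta$ be the largest arguments on the two essential spectra, and use the arcs
\[
\Arc[\alpha+\epsilon,\ \asc{U}{1}+2\pi-\epsilon],\quad
\Arc[\beta+\epsilon,\ \asc{V}{1}+2\pi-\epsilon],\quad
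\Arc[-\pi,\ -\alpha-\beta-2\epsilon].
\]
After the same enlargement, the three displayed relations hold with $\theta^\downarrow$ in place of $|\theta|^\downarrow$. Also $\asc{W_1}{1}\ge\asc{U}{1}-\epsilon$ and $\asc{W_2}{1}\ge\asc{V}{1}-\epsilon$. So $W_1$ and $W_2$ satisfy the additional hypotheses for small $\epsilon$, and we conclude as before.
\end{proof}

A change of norm extends these results to bounded groups. This covers uniformly bounded representations on Hilbert space that are not similar to unitary ones, and it carries the metric of Ref.~\cite{Chau} based on the largest argument over to Banach algebras.

\begin{theorem}
Theorems~\ref{T:model} and~\ref{T:horn} hold for invertible operators that generate a norm-bounded group. If $G$ is a bounded group of invertible elements in a complex unital Banach algebra, then Eqs.~(\ref{E:arc}) and~(\ref{E:equality}) hold for $U,V\in G$ under the same hypotheses on their spectra. Moreover,
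\[
d(U,V)=\max\{|\arg\mu|:\mu\in\sigma(U^{-1}V)\}
\]
is a bi-invariant metric on $G$.
\end{theorem}

\begin{proof}
A bounded group $G$ of operators is isometric for the equivalent norm $\sup_{g\in G}\|gx\|$, and this change affects neither spectra nor multiplicities. A unital Banach algebra acts on itself by left multiplication, which preserves spectra. The first two assertions follow.

Symmetry and bi-invariance of $d$ are clear, and the triangle inequality follows from Eq.~(\ref{E:arc}). It remains to see that $\sigma(U)=\{1\}$ forces $U=I$, which is a classical theorem of Gelfand. Indeed, $U=e(A)$ with $\sigma(A)=\{0\}$. By Lemma~\ref{L:local}, the entire function $e(zA)$ is bounded, so $A=0$.
\end{proof}

It is not enough that $U$ and $V$ generate bounded groups separately. For small $\epsilon>0$, each of
\[
U=\begin{pmatrix}e^{i\epsilon}&1\\0&e^{-i\epsilon}\end{pmatrix},\qquad
V=\begin{pmatrix}e^{i\epsilon}&0\\-2-2\cos2\epsilon&e^{-i\epsilon}\end{pmatrix}
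\]
is similar to a unitary matrix with eigenvalues $e^{\pm i\epsilon}$. Yet $UV$ has trace $-2$ and determinant $1$, so $\sigma(UV)=\{-1\}$.

\end{document}
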